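\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A direct proof of almost sure global well-posedness for NLW]{A direct proof of almost sure global well-posedness for the energy-critical defocusing nonlinear wave equation on $\R^d$, $d=4$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pocovnicu's theorem that the energy-critical defocusing wave equation is almost surely globally well-posed for Wiener randomized data in $H^s\times H^{s-1}$, where $0<s\le 1$ on $\R^4$ and $0\le s\le 1$ on $\R^5$. Earlier proofs combine a stability theory with the Bahouri--G\'erard space-time bound for the unperturbed equation. Ours uses neither, and quotes no result on nonlinear waves. It rests on linear Strichartz estimates and two multiplier identities. It also gives uniqueness without an auxiliary space, and a set of full measure that is invariant at all times.
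\end{abstract}

\maketitle

\section{Introduction}

\subsection{Energy-critical nonlinear wave equations}

Let $d=4$ or $5$, and put $p=\frac{d+2}{d-2}$ and $\Box=\partial_t^2-\Delta$. This paper concerns real-valued solutions on $\R\times\R^d$ of
\begin{equation}\label{NLW}
\Box u+F(u)=0,\qquad (u,\partial_tu)\big|_{t=0}=\phi,\qquad F(u)=|u|^{p-1}u.
\end{equation}
The associated energy density and energy are
\[
e=\tfrac12 u_t^2+\tfrac12|\nabla u|^2+G(u),\qquad E(u)=\int_{\R^d}e\,dx,\qquad G(u)=\frac{|u|^{p+1}}{p+1}.
\]
Here $p+1=\frac{2d}{d-2}$ is the Sobolev exponent of $\dot H^1$, so the scaling of the equation leaves $E$ unchanged. We write $\vec u=(u,\partial_tu)$ and $\HH^s=H^s(\R^d)\times H^{s-1}(\R^d)$.

Global existence for smooth data, and then for data of finite energy, is due to Struwe \cite{Struwe}, Grillakis \cite{G90,G92}, and Shatah and Struwe \cite{SS93,SS94}. Below the energy space the problem is ill-posed \cite{CCT}. Pocovnicu \cite{Poc} showed that random data below the energy space nevertheless give global solutions almost surely. Our purpose is to prove her theorem by a short argument that includes all of the nonlinear analysis.

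\subsection{Randomization adapted to the Wiener decomposition}

We use the randomization of \cite{Poc}; see also \cite{ZF,LM,BOP}. Fix a bounded, even, real function $\psi$ supported in $[-1,1]^d$ with $\sum_{n\in\Z^d}\psi(\xi-n)=1$. Write $\Z^d$ as a disjoint union $\{0\}\cup\mathcal I\cup(-\mathcal I)$. Let $g_{n,j}$, $n\in\Z^d$, $j=0,1$, be complex random variables on $(\Omega,\mathcal F,P)$ with $g_{-n,j}=\overline{g_{n,j}}$. We assume that the real variables $g_{0,j}$, $\operatorname{Re}g_{n,j}$, $\operatorname{Im}g_{n,j}$, for $n\in\mathcal I$ and $j=0,1$, are independent and centered. We also assume that, for a fixed $c>0$, each such variable $g$ obeys
\begin{equation}\label{subgauss}
\E e^{\gamma g}\le e^{c\gamma^2}\qquad\text{for all }\gamma\in\R.
\end{equation}
For $(u_0,u_1)\in\HH^s$, the series
\[
u_j^\omega=\sum_{n\in\Z^d}g_{n,j}(\omega)\psi(D-n)u_j,\qquad j=0,1,
\]
define an element of $L^2(\Omega;\HH^s)$. Let $\M_s$ be the set of the laws of $(u_0^\omega,u_1^\omega)$ as $(u_0,u_1)$ ranges over $\HH^s$. A subset of $\HH^s$ has \emph{full measure} if it contains a Borel set of measure one for every $\mu\in\M_s$.

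\subsection{Main result}

The free evolution of $\phi=(\phi_0,\phi_1)$ is
\[
S(t)\phi=\cos(t|\nabla|)\phi_0+\frac{\sin(t|\nabla|)}{|\nabla|}\phi_1,
\]
and $\vec S(t)=(S(t),\partial_tS(t))$ is a strongly continuous group on each $\HH^s$.

\begin{theorem}[Almost sure global well-posedness]\label{main}
Let $d=4$ and $0<s\le1$, or $d=5$ and $0\le s\le1$. There is a set $\Sigma\subset\HH^s$ of full measure with the following properties.

\smallskip\noindent
{\rm (i)} For every $\phi\in\Sigma$, equation \eqref{NLW} has exactly one global solution with
\begin{equation}\label{class}
\vec u\in\vec S(t)\phi+C(\R;\HH^1)\subset C(\R;\HH^s).
\end{equation}
This solution lies in $L^p_\loc(\R;L^{2p}(\R^d))$.

\smallskip\noindent
{\rm (ii)} The solution maps $\Phi(t)\phi=\vec u(t)$ satisfy $\Phi(t)(\Sigma)=\Sigma$. In particular, $\Phi(t)(\Sigma)$ has full measure for every $t\in\R$.
\end{theorem}

This contains \cite[Theorem 1.3]{Poc} and is slightly stronger. There, uniqueness is proved in balls of a Strichartz space (see \cite[Theorem 5.3]{Poc}), and $\Phi(t)(\Sigma)$ is shown to have full measure. Here uniqueness holds among all distributional solutions in the class \eqref{class}, and $\Sigma$ is invariant.

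As usual, we write $u=z+v$, where $z$ is a free wave with good integrability and $v$ has finite energy. Then
\[
\Box v+F(v)=h,\qquad h=F(v)-F(v+z).
\]
The proof has three steps.
\begin{enumerate}
\item Gronwall's inequality bounds the energy of $v$. The same estimate shows that $h\in L^1_tL^2_x$ \emph{up to a possible blowup time}. After this, $z$ plays no further role.
\item For any such source $h$, the functions $|v(t)|^{p+1}$ are uniformly integrable. The reason is that energy which concentrates at a point must travel at the speed of light, and this leaves no room for potential energy. One virial identity makes this precise.
\item Uniform integrability allows the nonlinearity to be absorbed in a Strichartz estimate on the whole of $\R^d$. This excludes blowup and also gives uniqueness.
\end{enumerate}

\begin{remark}
Our argument is qualitative. It does not give the bounds on Strichartz norms in \cite[Proposition 5.4]{Poc}. These are used there for a separate theorem on continuity in probability, which we do not address.
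\end{remark}

\subsection{Earlier results and methods}

The proof in \cite{Poc} compares $v$ with solutions of the unperturbed equation, through short-time and long-time stability lemmas. It needs a bound on the space-time norm of those solutions in terms of their energy. That bound, due to Bahouri and G\'erard \cite{BG} in three dimensions, is derived from the global theory of Shatah and Struwe, decay of the potential energy, and a nonlinear profile decomposition. The same perturbative method is used in \cite{OP1,OP2,BLL}. Its shortest form known to us is that of Dodson, L\"uhrmann, and Mendelson \cite[Theorem 1.3 and Remark 1.5]{DLM}, who recover the case $d=4$, again from \cite{BG} and stability. In the present proof, Lemma \ref{criterion} and Section \ref{sec:conc} replace this entire chain, including the deterministic global theory.

Several ingredients are borrowed. The probabilistic estimate is a standard consequence of the method of Burq and Tzvetkov \cite{BT1}. The Gronwall argument and the form $\Theta+\HH^1$ of the invariant set come from \cite{BT2}, and are adapted to the present equation in \cite{Poc}. The use of the dilation multiplier to exclude concentration of potential energy goes back to \cite{Struwe,G90,SS93,SS94}. For this, and for the smallness of the energy just outside the light cone, see also \cite[Section 5.1]{Tao}. Kunisch and Meinlschmidt \cite{KM} carried out that classical scheme with an $L^1_tL^2_x$ source, for the quintic equation on a bounded three-dimensional domain. Localizing the Sobolev inequality, as we do in Section \ref{sec:conc}, is an idea of Lions \cite{Lions}. Unconditional uniqueness for finite-energy solutions of the unperturbed equation is due to Planchon \cite{Pl}; see also \cite{BCLPZ}.

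What we add is the direct route from the Gronwall estimate to non-concentration, and a shorter form of the non-concentration argument. The classical scheme estimates flux integrals on a light cone, proves a Strichartz bound inside the cone, and then enlarges the cone. We use a time-independent cutoff in place of the flux integrals, and uniform integrability in place of the other two steps.

\subsection{Notations}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and $B_r=\{|x|<r\}$. Set
\[
q=\frac{2d}{d-3},\qquad \rho=\begin{cases}\infty,&d=4,\\ 10,&d=5,\end{cases}
\]
and, for an interval $I$,
\[
X(I)=L^p(I;L^{2p}),\qquad Y(I)=L^2(I;L^q),\qquad Z(I)=X(I)\cap L^1(I;L^\rho).
\]
The subscript ``loc'' refers to the time variable. We have $p>2$, $q>p+1$, and $\frac1{q'}=\frac12+\frac3{2d}$. H\"older's inequality gives
\begin{equation}\label{holder}
\|f\|_{2p}^p\le\|f\|_{p+1}^{p-2}\|f\|_q^2,\qquad
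\big\||f|^{p-1}\big\|_{2d/3}\le\|f\|_{p+1}^{p-2}\|f\|_q .
\end{equation}
We fix $0\le\varphi\in C_c^\infty(\R^d)$ with integral one. We put $\varphi_N=N^d\varphi(N\cdot)$ and $v_N=\varphi_N*v$, where the convolution is in $x$.

The only dispersive input is the following linear estimate.

\begin{proposition}[Strichartz estimates {\cite[Proposition 3.1]{GV}}]
Let $t_0\in I$, $\vec w(t_0)\in\HH^1$, and $\Box w=f_1+f_2$ with $f_1,f_2\in L^1(I;L^2)$. Then, with a constant independent of $I$,
\begin{equation}\label{strichartz}
\|\nabla_{t,x}w\|_{L^\infty(I;L^2)}+\|w\|_{Y(I)}
\lesssim\|\nabla_{t,x}w(t_0)\|_2+\|f_1\|_{L^1(I;L^2)}+\|\nabla f_2\|_{L^2(I;L^{q'})}.
\end{equation}
\end{proposition}

The pair $(2,q)$ satisfies $\frac12+\frac dq=\frac d2-1$ and $\frac12+\frac{d-1}{2q}<\frac{d-1}4$, so it is not an endpoint pair. The Besov space statement in \cite{GV} gives \eqref{strichartz} because $\dot B^0_{q,2}\subset L^q$ and $\dot W^{1,q'}\subset\dot B^1_{q',2}$. By \eqref{holder} and Sobolev's inequality, the left side of \eqref{strichartz} also controls $\|w\|_{X(I)}$.

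\medskip
Section \ref{sec:prob} contains the probabilistic estimate, and Section \ref{sec:local} the local theory and step (3). Step (2) is carried out in Section \ref{sec:conc}. In Section \ref{sec:global} we prove step (1) and Theorem \ref{main}.

\section{Probabilistic estimates}\label{sec:prob}

Let $d$ and $s$ be as in Theorem \ref{main}, and define
\[
\Theta=\{\phi\in\HH^s:\ S(\cdot)\phi\in Z_\loc(\R)\}.
\]
This set is Borel, because $\phi\mapsto\|S(\cdot)\phi\|_{Z([-T,T])}$ is lower semicontinuous by Fatou's lemma. Translation in time shows that $\vec S(t)\Theta=\Theta$.

\begin{lemma}\label{prob}
We have $\mu(\Theta)=1$ for every $\mu\in\M_s$.
\end{lemma}

\begin{proof}
Let $2\le r<\infty$. Suppose that $g_k$ are independent real variables satisfying \eqref{subgauss}, and that $a_k$ are real with $\sum a_k^2=1$. Then $\E e^{\pm\sum a_kg_k}\le e^c$, so $\|\sum a_kg_k\|_{L^r(\Omega)}\lesssim_r1$. Separating real and imaginary parts, and the index sets $\{0\}$ and $\pm\mathcal I$, we obtain Khintchine's inequality $\|\sum_n a_ng_{n,j}\|_{L^r(\Omega)}\lesssim_r\|a\|_{\ell^2}$ for complex $a_n$. With the inequalities of Minkowski and Bernstein, this gives
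\[
\Big\|\sum_n g_{n,j}\psi(D-n)f\Big\|_{L^r(\Omega\times\R^d)}
\lesssim_r\Big(\sum_n\|\psi(D-n)f\|_r^2\Big)^{1/2}\lesssim\|f\|_2 .
\]
Apply this to $\jb\nabla^s\cos(t|\nabla|)u_0$ and to $\jb\nabla^s|\nabla|^{-1}\sin(t|\nabla|)u_1$. For $z=S(\cdot)(u_0^\omega,u_1^\omega)$ we find
\[
\E\|\jb\nabla^sz(t)\|_r^r\lesssim_r(1+|t|)^r\|(u_0,u_1)\|_{\HH^s}^r .
\]
Hence $z\in L^r_\loc(\R;W^{s,r})$ almost surely. The choice $r=2p$ gives $z\in X_\loc(\R)$. To get $z\in L^1_\loc(\R;L^\rho)$, take $r=10$ if $d=5$. If $d=4$, take $r>4/s$, so that $W^{s,r}\subset L^\infty$.
\end{proof}

\section{Deterministic local well-posedness}\label{sec:local}

We first solve locally the problem
\begin{equation}\label{veq}
\Box v+F(v+z)=0,\qquad \vec v(t_0)=(v_0,v_1)\in\HH^1 .
\end{equation}

\begin{proposition}[Local solutions]\label{LWP}
Let $z\in X_\loc(\R)$. Then \eqref{veq} has a unique maximal solution in the class $\vec v\in C(I;\HH^1)$, $v\in X_\loc(I)$, and its interval of existence $I$ is open. If $T=\sup I<\infty$, then $v\notin X([t_0,T))$.
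\end{proposition}

\begin{proof}
Let $v_{\rm lin}(t)=S(t-t_0)(v_0,v_1)$ and
\[
\Gamma v(t)=v_{\rm lin}(t)-\int_{t_0}^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}F(v+z)(t')\,dt'.
\]
On an interval $J\ni t_0$, estimate \eqref{strichartz} with $f_2=0$ gives
\begin{align*}
\|\Gamma v\|_X&\le\|v_{\rm lin}\|_X+C(\|v\|_X+\|z\|_X)^p,\\
\|\Gamma v-\Gamma\tilde v\|_X&\le C(\|v\|_X+\|\tilde v\|_X+\|z\|_X)^{p-1}\|v-\tilde v\|_X .
\end{align*}
The $X(J)$ norm of a fixed function in $X_\loc$ tends to zero as $J$ shrinks. So for short $J$, the map $\Gamma$ is a contraction on a small ball of $X(J)$, and any two solutions in $X_\loc$ with the same data agree on $J$. Since $F(v+z)\in L^1(J;L^2)$, the fixed point has $\vec v\in C(J;\HH^1)$. Gluing gives the maximal solution.

If $T<\infty$ and $v\in X([t_0,T))$, then $F(v+z)\in L^1([t_0,T);L^2)$. Thus $\vec v(t)$ converges in $\HH^1$ as $t\uparrow T$, and the solution extends past $T$, contrary to maximality.
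\end{proof}

In the rest of this section and in the next, we study
\begin{equation}\label{forced}
\Box v+F(v)=h\qquad\text{on }I\times\R^d
\end{equation}
under the assumptions
\begin{equation}\label{standing}
|I|<\infty,\qquad h\in L^1(I;L^2),\qquad \vec v\in C(I;\HH^1),\qquad \sup_{t\in I}\|\vec v(t)\|_{\HH^1}<\infty .
\end{equation}
Constants may depend on the bounds in \eqref{standing}. The key property is the uniform integrability condition
\begin{equation}\label{UI}
\lim_{K\to\infty}\ \sup_{t\in I}\big\|(|v(t)|-K)_+\big\|_{p+1}=0 .
\end{equation}
It is automatic when $I$ is compact. Indeed, $\{v(t):t\in I\}$ is then compact in $L^{p+1}$, and the maps $f\mapsto(|f|-K)_+$ are $1$-Lipschitz on $L^{p+1}$ and tend to zero pointwise.

\begin{lemma}[Space-time bound]\label{criterion}
If \eqref{forced}, \eqref{standing}, and \eqref{UI} hold, then $v\in Y(I)$, and hence $v\in X(I)$.
\end{lemma}

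\begin{proof}
Split $|f|=\min(|f|,K)+(|f|-K)_+$ and apply the second inequality in \eqref{holder} to each piece. Since $\|\min(|f|,K)\|_q^q\le K^{q-p-1}\|f\|_{p+1}^{p+1}$, condition \eqref{UI} gives, for every $\eta>0$,
\begin{equation}\label{small}
\big\||f|^{p-1}\big\|_{2d/3}\le C_\eta+\eta\|f\|_q\qquad\text{for } f=v(t),\ t\in I.
\end{equation}
The same bound holds for $f=v_N(t)$, uniformly in $N$, because Jensen's inequality gives $(|v_N|-K)_+\le\varphi_N*(|v|-K)_+$.

\smallskip\noindent
{\bf Step 1} (The case $v\in Y_\loc(I)$). We have
\[
\|\nabla F(v)\|_{q'}\lesssim\|\nabla v\|_2\big\||v|^{p-1}\big\|_{2d/3}.
\]
On a compact interval $J\subset I$, use \eqref{strichartz} with $f_1=h$ and $f_2=-F(v)$. By \eqref{small},
\[
\|v\|_{Y(J)}\le A_\eta+C\eta\|v\|_{Y(J)},
\]
where $C$ is independent of $\eta$, and $A_\eta$ and $C$ are independent of $J$. Taking $C\eta\le\frac12$ proves that $v\in Y(I)$. Then $v\in X(I)$ by \eqref{holder}.

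\smallskip\noindent
{\bf Step 2} (The general case). This step is needed only to obtain uniqueness without an auxiliary space. We repeat Step 1 for $v_N$. Let $L,M,N\ge1$ be dyadic, and put $y_N=\|v_N\|_{Y(I)}$. Young's inequality and the $L^{p+1}$ bound on $v$ give $y_N\lesssim N^{1/2}$. We have $\Box v_N=\varphi_N*h-\varphi_N*F(v)$, and
\[
F(v)=F(v_N)+\sum_{M\ge N}\big(F(v_{2M})-F(v_M)\big)\qquad\text{in }L^{(p+1)/p}.
\]
Since $\|\nabla\varphi_N\|_1\lesssim N$ and $\|v_{2M}-v_M\|_2\lesssim M^{-1}\|\nabla v\|_2$, it follows that
\begin{align*}
\|\nabla\varphi_N*F(v)\|_{q'}
&\lesssim\|\nabla F(v_N)\|_{q'}+N\sum_{M\ge N}\|F(v_{2M})-F(v_M)\|_{q'}\\
&\lesssim\sum_{M\ge N}\frac NM\big\||v_M|^{p-1}\big\|_{2d/3}.
\end{align*}
So \eqref{strichartz} and \eqref{small}, with $\eta$ small, yield a constant $A$ such that
\[
y_M\le A+\frac18\sum_{L\ge M}\frac MLy_L\qquad\text{for all }M.
\]
Put $b_N=\sup_{M\ge N}(N/M)^{1/2}y_M$, which is finite. Multiplying the last inequality by $(N/M)^{1/2}$, for $M\ge N$, gives
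\[
b_N\le A+\frac18\sum_{k\ge0}2^{-k/2}\,b_N\le A+\frac12b_N.
\]
Thus $y_N\le b_N\le2A$ for all $N$, and Fatou's lemma shows that $v\in Y(I)$.
\end{proof}

\section{Non-concentration of the potential energy}\label{sec:conc}

The goal of this section is to show that \eqref{UI} persists up to the end of the interval of existence. It is convenient to place that end at $t=0$.

\begin{proposition}[Uniform integrability]\label{prop:UI}
Let $I=(0,T]$, and let $v\in X_\loc(I)$ satisfy \eqref{forced} and \eqref{standing}. Then \eqref{UI} holds.
\end{proposition}

Let $e$ be the energy density of $v$, and put $\kappa=\frac{d-1}2$ and $\Lambda v=x\cdot\nabla v+\kappa v$. Multiplying \eqref{forced} by $v_t$ and by $\Lambda v$ gives
\begin{align}
\partial_te&=\dv(v_t\nabla v)+hv_t,\label{energy}\\
\partial_t(v_t\Lambda v)&=\dv W-e-\tfrac2{d-2}G(v)+h\Lambda v,\label{virial}
\end{align}
where $W=(\Lambda v)\nabla v+x\big(\frac12v_t^2-\frac12|\nabla v|^2-G(v)\big)$. To check \eqref{virial}, add the three identities
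\begin{align*}
v_t\Lambda v_t&=\dv\big(\tfrac12xv_t^2\big)-\tfrac12v_t^2,\\
(\Delta v)\Lambda v&=\dv\big((\Lambda v)\nabla v-\tfrac12x|\nabla v|^2\big)-\tfrac12|\nabla v|^2,\\
-F(v)\Lambda v&=-\dv\big(xG(v)\big)-\tfrac d{d-2}G(v).
\end{align*}

Both \eqref{energy} and \eqref{virial} hold in distributions whenever $\vec v\in C(I;\HH^1)$, $v\in X_\loc(I)$, and $h\in L^1_\loc(I;L^2)$. Indeed, they hold for $v_N$ with the source $h_N=\varphi_N*(h-F(v))+F(v_N)$. Locally in time, $\vec v_N\to\vec v$ in $C_t\HH^1$ and $v_N\to v$ in $X$, so $h_N\to h$ in $L^1_tL^2_x$. Since $e$ and $v_t\nabla v$ belong to $C(I;L^1)$, we may integrate \eqref{energy} against any bounded Lipschitz function.

\begin{lemma}[No concentration at a point]\label{point}
Under the hypotheses of Proposition \ref{prop:UI}, for every $x_0\in\R^d$,
\[
\lim_{\tau\to0}\ \sup_{0<t\le\tau}\int_{|x-x_0|<\tau}G(v(t,x))\,dx=0 .
\]
\end{lemma}

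\begin{proof}
We may take $x_0=0$. Put
\[
\mathcal E(t,r)=\int_{B_r}e(t,x)\,dx,\qquad \delta(t)=\int_0^t\|hv_t(t')\|_1\,dt',
\]
and note that $\delta(t)\to0$ as $t\to0$.

\smallskip\noindent
{\bf Step 1} (The energy just outside the light cone is small). For $t_1,t_2\in I$ and $r>0$,
\begin{equation}\label{localenergy}
\mathcal E(t_1,r)\le\mathcal E(t_2,r+|t_1-t_2|)+\delta(\max(t_1,t_2)).
\end{equation}
To see this, integrate \eqref{energy} between $t_1$ and $t_2$ against $\theta(|x|-r-|t-t_1|)$. Here $\theta$ is a non-increasing Lipschitz approximation of $\mathbf 1_{(-\infty,0]}$ with values in $[0,1]$. The terms containing $\theta'$ have a favorable sign because $|v_t\nabla v|\le e$.

Define $m(r)=\liminf_{t\to0}\mathcal E(t,r)$ and $m=\lim_{r\downarrow0}m(r)$; the limit exists by monotonicity. For $0<t\le r$ we claim that
\[
m-\delta(t)\le\mathcal E(t,t)\le\mathcal E(t,r)\le m(2r)+\delta(t).
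\]
For the upper bound, take $t_1=t$ and let $t_2\to0$ in \eqref{localenergy}. For the lower bound, take $t_2=t$ and let $t_1\to0$ to get $m(\varepsilon)\le\mathcal E(t,t+\varepsilon)+\delta(t)$, and then let $\varepsilon\to0$.

From now on, $o(\cdot)$ refers to the limit $\tau\to0$ and is uniform in $0<t\le\tau$. The claim with $r=2\tau$ gives
\begin{equation}\label{annulus}
\int_{B_t}e(t)\,dx=m+o(1),\qquad \int_{t\le|x|\le2\tau}e(t)\,dx=o(1).
\end{equation}
By H\"older's inequality, it follows that
\begin{equation}\label{mass}
\int_{\tau\le|x|\le2\tau}v(t)^2\,dx\lesssim\tau^2\Big(\int_{\tau\le|x|\le2\tau}G(v(t))\,dx\Big)^{\frac2{p+1}}=o(\tau^2).
\end{equation}

\smallskip\noindent
{\bf Step 2} (The virial argument). Fix $\chi_0\in C_c^\infty(B_2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_1$. Put $\chi(x)=\chi_0(x/\tau)$ and
\[
V(t)=\int\chi\,v_t\Lambda v\,dx .
\]
Expanding the square and integrating the cross term by parts, we get
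\[
\int\chi(\Lambda v)^2=\int\chi(x\cdot\nabla v)^2-\kappa(d-\kappa)\int\chi v^2-\kappa\int(x\cdot\nabla\chi)v^2 .
\]
As $0<\kappa<d$, the estimates \eqref{annulus} and \eqref{mass} imply
\begin{equation}\label{CS}
\int\chi(\Lambda v)^2\le t^2\int_{B_t}|\nabla v|^2+o(\tau^2),\qquad
\int\chi v_t^2\le\int_{B_t}v_t^2+o(1).
\end{equation}
Therefore, by the Cauchy--Schwarz inequality and \eqref{annulus},
\begin{equation}\label{upper}
|V(t)|\le\frac t2\int_{B_t}\big(v_t^2+|\nabla v|^2\big)+o(\tau)
=t\Big(m-\int_{B_t}G(v(t))\Big)+o(\tau).
\end{equation}

Next, integrate \eqref{virial} against $\chi$. The term $\nabla\chi\cdot W$ is supported in $\tau\le|x|\le2\tau$, where it is $O(e+\tau^{-2}v^2)$. Its integral is thus $o(1)$. Moreover, $\int\chi e=m+o(1)$ by \eqref{annulus}, and $\|\chi\Lambda v\|_2\lesssim\tau$ by \eqref{CS}. Since $G\ge0$,
\[
V'(t)\le-m+o(1)+C\tau\|h(t)\|_2 .
\]
Integrate this over $[t,\tau]$ and let $t\to0$. We have $\limsup_{t\to0}|V(t)|=o(\tau)$ by \eqref{upper}, and $\int_0^\tau\|h\|_2\,dt=o(1)$. Hence
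\[
V(\tau)\le-m\tau+o(\tau).
\]
Comparing this with \eqref{upper} at $t=\tau$, the terms $m\tau$ cancel, and we obtain
\[
\int_{B_\tau}G(v(\tau))\,dx\to0\qquad\text{as }\tau\to0.
\]
Finally, for $0<t\le\tau$ we have
\[
\int_{B_\tau}G(v(t))\le\int_{B_t}G(v(t))+\int_{t\le|x|\le2\tau}e(t)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:UI}]
Integrating \eqref{energy} against $1-\chi_0(x/R)$ over $[t,T]$ gives
\[
\int_{|x|>2R}e(t)\,dx\le\int_{|x|>R}e(T)\,dx+\frac CR+\int_0^T\!\!\int_{|x|>R}|hv_t|\,dx\,dt' .
\]
The right side is independent of $t$ and tends to zero as $R\to\infty$.

Let $\eta>0$. Choose $R$ large, and cover $\{|x|\le2R\}$ by finitely many of the balls provided by Lemma \ref{point}. We obtain a finite open cover $\{U_j\}$ of $\R^d$, consisting of these balls and $\{|x|>2R\}$, and a time $t_\eta\in(0,T)$ such that
\[
\|v(t)\|_{L^{p+1}(U_j)}\le\eta\qquad\text{for all $j$ and all }0<t\le t_\eta .
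\]
Choose smooth functions $\zeta_j$ supported in $U_j$, with bounded gradients and $\sum_j\zeta_j^2=1$. For $t\le t_\eta$, put $f=(|v(t)|-K)_+$. The inequalities of H\"older and Sobolev give
\[
\int f^{p+1}=\sum_j\int(\zeta_jf)^2f^{p-1}
\le\eta^{p-1}\sum_j\|\zeta_jf\|_{p+1}^2
\lesssim\eta^{p-1}\big(\|\nabla f\|_2^2+C_\eta\|f\|_2^2\big),
\]
where the implicit constant does not depend on the cover. Now $\|\nabla f\|_2\le\|\nabla v\|_2\lesssim1$, while $\|f\|_2^2\le K^{1-p}\|v\|_{p+1}^{p+1}\lesssim K^{1-p}$. On the compact interval $[t_\eta,T]$, condition \eqref{UI} is automatic. Hence
\[
\limsup_{K\to\infty}\ \sup_{t\in I}\big\|(|v(t)|-K)_+\big\|_{p+1}^{p+1}\lesssim\eta^{p-1}.
\]
Letting $\eta\to0$ proves \eqref{UI}.
\end{proof}

\section{Almost sure global existence and uniqueness}\label{sec:global}

We return to \eqref{veq}, now with $z\in Z_\loc(\R)$. It takes the form \eqref{forced} with $h=F(v)-F(v+z)$, and $|h|\lesssim|z|^p+|z||v|^{p-1}$. We have $\frac1\rho+\frac2d=\frac12$ and $\frac{p-1}{p+1}=\frac2d\le\frac12$. Therefore
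\begin{equation}\label{hbound}
\|h(t)\|_2\lesssim\|z(t)\|_{2p}^p+\|z(t)\|_\rho\|v(t)\|_{p+1}^{p-1}\lesssim a(t)\big(1+E(v(t))\big)^{1/2},
\end{equation}
where $a(t)=\|z(t)\|_{2p}^p+\|z(t)\|_\rho$ belongs to $L^1_\loc(\R)$.

\begin{proposition}[Energy bound]\label{prop:energy}
Let $z\in Z_\loc(\R)$, and let $v$ be the solution from Proposition \ref{LWP} with $t_0=0$. If $v$ is defined on $[0,T)$ with $T<\infty$, then \eqref{standing} holds with $I=[0,T)$.
\end{proposition}

\begin{proof}
By \eqref{energy} and \eqref{hbound},
\[
\frac d{dt}E(v)=\int hv_t\,dx\lesssim a(t)\big(1+E(v)\big).
\]
Gronwall's inequality bounds $E(v)$ on $[0,T)$. This bounds $\|\nabla_{t,x}v\|_2$, and then $\|v\|_2$ by integration in time. Finally, \eqref{hbound} shows that $h\in L^1([0,T);L^2)$.
\end{proof}

\begin{theorem}[Global solutions with a rough perturbation]\label{GWP}
Let $z\in Z_\loc(\R)$ and $t_0=0$. For all $(v_0,v_1)\in\HH^1$, problem \eqref{veq} has exactly one solution with $\vec v\in C(\R;\HH^1)$. It belongs to $X_\loc(\R)$.
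\end{theorem}

\begin{proof}
Let $v$ be the maximal solution from Proposition \ref{LWP}. By \eqref{strichartz}, it lies in $Y_\loc$ on its interval of existence. Suppose that its forward time of existence $T$ is finite. By Proposition \ref{prop:energy}, we may apply Proposition \ref{prop:UI} to $v(T-t)$ on $(0,T]$. So \eqref{UI} holds on $[0,T)$, and Lemma \ref{criterion} gives $v\in X([0,T))$. This contradicts Proposition \ref{LWP}. Negative times are handled by reflection.

Now let $\tilde v$ be any solution of \eqref{veq} with $(\tilde v,\partial_t\tilde v)\in C(\R;\HH^1)$. On a compact interval it satisfies \eqref{standing}, by \eqref{hbound}, and it satisfies \eqref{UI} automatically. Lemma \ref{criterion} gives $\tilde v\in X_\loc(\R)$, and so $\tilde v=v$ by Proposition \ref{LWP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\Sigma=\Theta+\HH^1\subset\HH^s$. It contains $\Theta$, so it has full measure by Lemma \ref{prob}. Also, $\vec S(t)\Sigma=\Sigma$ and $\Sigma+\HH^1=\Sigma$.

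Let $\phi=\phi'+\phi''$ with $\phi'\in\Theta$ and $\phi''\in\HH^1$, and put $z=S(\cdot)\phi'\in Z_\loc(\R)$. Note that $\vec S(\cdot)\phi''\in C(\R;\HH^1)$. Hence $u$ is a solution of \eqref{NLW} in the class \eqref{class} if and only if $v=u-z$ solves \eqref{veq} with $\vec v(0)=\phi''$ and $\vec v\in C(\R;\HH^1)$. Theorem \ref{GWP} now gives (i).

For (ii), write $\vec u(t)=\vec S(t)\phi+\vec w(t)$ with $\vec w\in C(\R;\HH^1)$, and fix $t_1\in\R$. Then $\vec u(t_1)\in\Sigma$, and
\[
\vec u(t_1+t)-\vec S(t)\vec u(t_1)=\vec w(t_1+t)-\vec S(t)\vec w(t_1)
\]
is a continuous function of $t$ with values in $\HH^1$. The uniqueness in (i) shows that $\Phi(t)\Phi(t_1)=\Phi(t+t_1)$ on $\Sigma$. Thus $\Phi(t)$ maps $\Sigma$ to itself and has inverse $\Phi(-t)$, so $\Phi(t)(\Sigma)=\Sigma$.
\end{proof}

\end{document}
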